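\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}

\title[Generating the Symmetric Group]{A Short Proof of Dixon's Conjecture on Generating the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(S_n)$ be the probability that the group generated by two random permutations of degree $n$ contains $A_n$. Eberhard and Virchow (2016) showed, without the Classification of Finite Simple Groups, that $p(S_n)=1-1/n+\mathcal{O}(n^{-2+\epsilon})$. Their proof uses character estimates, and a later proof by Eberhard (2023) uses the Sun--Wilmes theorem on coherent configurations. We give a short, self-contained proof. It rests on counting the graphs preserved by one of the two permutations, and on two nineteenth-century bounds of Bochert, whose proofs are included.
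\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the groups $S_n$ and $A_n$, acting on $\Omega=\{1,\dots,n\}$, and put
\[
  p(G):=P(\langle\pi,\sigma\rangle\geq A_n),
\]
where $\pi$ and $\sigma$ are independent, uniformly random elements of $G$.

J.~D. Dixon \cite{Di1} confirmed a prediction of E.~Netto by showing that $p(S_n)\to1$, and he conjectured that $1-p(S_n)$ has order $1/n$. J.~Bovey \cite{Bo} obtained $1-p(S_n)\leq n^{-1+o(1)}$. With the help of the Classification of Finite Simple Groups (CFSG), L.~Babai \cite{Ba} then reached
\[
  p(S_n)=1-\frac1n+\O(n^{-2}),
\]
and Dixon \cite{Di2} extended this to a complete asymptotic series.

We know of two proofs of Dixon's conjecture that avoid CFSG. The first, by S.~Eberhard and S.-C. Virchow \cite{EV}, is a second moment argument. It relies on the character theory of $S_n$, a character bound of M\"uller and Schlage-Puchta, and Babai's bound for the minimal degree of a primitive group. The second, by Eberhard \cite{Eb}, is brief and recovers the whole asymptotic series. However, it quotes the deep theorem of X.~Sun and J.~Wilmes \cite{SW} on primitive coherent configurations, as well as bounds of Babai and Pyber for the order of a $2$-transitive group.

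Here we prove the two main theorems of \cite{EV} from first principles, using none of these tools.

\begin{thm}\label{thm-S}
For every $\epsilon>0$,
\[
  p(S_n)=1-\frac1n+\O(n^{-2+\epsilon}).
\]
\end{thm}

\begin{thm}\label{thm-A}
For every $\epsilon>0$,
\[
  p(A_n)=1-\frac1n+\O(n^{-2+\epsilon}).
\]
\end{thm}

Call a subgroup of $S_n$ \emph{proper primitive} if it is primitive and does not contain $A_n$. As in \cite{EV}, let $P_2(n)$ be the probability that two random elements of $S_n$ lie in a common proper primitive group. Intransitive and imprimitive groups are easily handled, so both theorems come down to the following estimate \cite[Theorem~1.3]{EV}.

\begin{thm}\label{thm-P}
We have $P_2(n)\leq n^{-2+o(1)}$.
\end{thm}

The group theory we need goes back to A.~Bochert \cite{Bc1,Bc2}. It is proved in Section~2.

\begin{lem}[Bochert]\label{bochert}
Let $H\leq S_n$ be proper primitive.
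\begin{enumerate}
\item[(a)] The index of $H$ in $S_n$ is at least $\lceil n/2\rceil!$.
\item[(b)] If $H$ is $2$-transitive and $n\geq30$, then every non-identity element of $H$ moves at least $n/5$ points.
\end{enumerate}
\end{lem}

The argument runs as follows. In Section~3 we show that, except with probability $n^{-1+o(1)}$, a random $\pi$ has a non-identity power moving fewer than $n/5$ points, and has at most $2n$ orbits on $\Omega\times\Omega$. By the first property, a proper primitive group containing $\pi$ is not $2$-transitive, so it preserves a non-trivial directed graph. By the second, $\pi$ preserves at most $4^n$ directed graphs. Since $4^n$ is far smaller than $\lceil n/2\rceil!$, a union bound shows that $\sigma$ is very unlikely to lie in such a group. The same holds with $\pi$ and $\sigma$ interchanged. So, apart from a negligible event, both permutations must be exceptional, and this has probability at most $n^{-2+o(1)}$.

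The closest earlier argument is Bovey's \cite{Bo}, which also looks for a power of a generator with small support. It stops at $n^{-1+o(1)}$ because a proper primitive group that is not $2$-transitive can have minimal degree of order $\sqrt n$. Our contribution is to dispose of these groups by counting $\pi$-invariant graphs, so that only the linear bound in Lemma~\ref{bochert}(b) matters. (P.~J. Cameron \cite{Ca} proposed a union bound over graphs for a related problem on synchronizing monoids.) We do not recover the stronger estimate $P_2(n)\leq\exp(-c\sqrt{n\log n})$ of \cite{Eb}, or the supplementary estimate for three permutations in \cite{EV}.

\section{Some permutation group theory}

The results and arguments of this section are classical; compare \cite[Sections~3.3 and~5.4]{DM}. The \emph{support} of a permutation is the set of points it moves. For $\Delta\subseteq\Omega$ we regard $\Sym(\Delta)$ and $\Alt(\Delta)$ as subgroups of $S_n$.

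\begin{lem}\label{commutator}
Let $g,h\in S_n$ have supports $S,T$, and suppose that $g(T)\neq T$. Then $g^{-1}h^{-1}gh$ is not the identity, and it moves at most $3|S\cap T|$ points.
\end{lem}

\begin{proof}
The support of $ghg^{-1}$ is $g(T)$, so $gh\neq hg$. For all but at most $3|S\cap T|$ points $\omega$, none of $\omega$, $g(\omega)$, $h(\omega)$ lies in $S\cap T$. For such a point $gh(\omega)=hg(\omega)$: both sides equal $g(\omega)$ if $\omega\in S$, both equal $h(\omega)$ if $\omega\in T$, and both equal $\omega$ otherwise.
\end{proof}

\begin{lem}[Jordan]\label{jordan}
A proper primitive group $H$ contains no $3$-cycle.
\end{lem}

\begin{proof}
Suppose it does, and take a largest set $\Delta$ with $\Alt(\Delta)\leq H$. Then $3\leq|\Delta|<n$. By primitivity, some image of $\Delta$ under $H$ meets both $\Delta$ and its complement, and hence so does the support of some $3$-cycle $t\in H$. Such a $3$-cycle carries exactly one point out of $\Delta$, so $\Sigma=\Delta\cup t(\Delta)$ has $|\Delta|+1$ points. The subgroup of $\Alt(\Sigma)$ generated by $\Alt(\Delta)$ and $\Alt(t(\Delta))$ is transitive on $\Sigma$ and contains the point stabilizer $\Alt(\Delta)$. It is therefore all of $\Alt(\Sigma)$. Thus $\Alt(\Sigma)\leq H$, contradicting the choice of $\Delta$.
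\end{proof}

\begin{proof}[Proof of Lemma~\ref{bochert}]
(a) Take a largest set $\Delta$ with $H\cap\Sym(\Delta)=1$. The index of $H$ is at least $|\Delta|!$, so it suffices to show that $|\Delta|\geq n/2$. If not, then $\Omega\setminus\Delta$ is larger than $\Delta$, so it contains the support of some non-identity $g\in H$. Let $\alpha$ be a point moved by $g$. Likewise $\Delta\cup\{\alpha\}$ contains the support of some non-identity $h\in H$, and $h$ must move $\alpha$. The two supports meet only in $\alpha$, and in particular $h$ fixes $g(\alpha)$. By Lemma~\ref{commutator}, the even permutation $g^{-1}h^{-1}gh$ is a $3$-cycle. This contradicts Lemma~\ref{jordan}.

(b) Choose a non-identity $g\in H$ whose support $S$ has the least possible size $s$. There is no $3$-cycle in $H$. There is no transposition either, since $H$ would then contain all transpositions. Hence $s\geq4$.

Fix $\alpha\in S$ and put $\beta=g(\alpha)$. Pick $u\in H$ uniformly at random, and let $T=u(S)$ be the support of $ugu^{-1}$. By $2$-transitivity, for each $\gamma\neq\alpha$,
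\[
  P(\alpha\in T,\ \beta\notin T)=\frac{s(n-s)}{n(n-1)},\qquad
  P(\alpha,\gamma\in T)=\frac{s(s-1)}{n(n-1)}.
\]
If $\alpha\in T$ and $\beta\notin T$, then $g(T)\neq T$, so Lemma~\ref{commutator} and the minimality of $s$ give $|S\cap T|\geq s/3$. In that case $\alpha,\gamma\in T$ for at least $s/3-1$ of the $s-2$ points $\gamma\in S\setminus\{\alpha,\beta\}$. Taking expectations, we find
\[
  \Bigl(\frac s3-1\Bigr)\,s(n-s)\leq(s-2)\,s(s-1).
\]
Thus $n-s\leq3s+6/(s-3)\leq3s+6$. For $n\geq30$ this gives $s\geq(n-6)/4\geq n/5$.
\end{proof}

\section{One permutation}

We now bound the sizes of the two exceptional sets
\begin{align*}
  \fN&:=\{\pi\in S_n:\ \langle\pi\rangle\text{ has more than $2n$ orbits on }\Omega\times\Omega\},\\
  \fM&:=\{\pi\in S_n:\ \text{every non-identity power of $\pi$ moves at least $n/5$ points}\}.
\end{align*}

\begin{lem}\label{orbits}
We have $|\fN|/n!\leq(1+\log n)^3/n$.
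\end{lem}

\begin{proof}
If $C$ and $C'$ are cycles of $\pi$ (fixed points included), then $C\times C'$ splits into $\gcd(|C|,|C'|)$ orbits. So the number of orbits on $\Omega\times\Omega$ is $n+X$, where
\[
  X=\sum_{C\neq C'}\gcd(|C|,|C'|).
\]
For $a+b\leq n$ there are $n!/(ab\,(n-a-b)!)$ ordered pairs of disjoint cycles of lengths $a$ and $b$, and each pair occurs in a random $\pi$ with probability $(n-a-b)!/n!$. Writing $a=da'$ and $b=db'$ with $d=\gcd(a,b)$, we obtain
\[
  \E X=\sum_{a+b\leq n}\frac{\gcd(a,b)}{ab}
  \leq\sum_{d,a',b'\leq n}\frac1{da'b'}\leq(1+\log n)^3.
\]
Now apply Markov's inequality to the event $X>n$.
\end{proof}

The next lemma is a consequence of Bovey's theorem \cite{Bo}, but we give a direct proof. Its first paragraph is a lemma of Babai and \'A.~Seress \cite{BS}.

We use the familiar fact that, for each $\epsilon>0$, the number $d(m)$ of divisors of $m$ is $\O(m^\epsilon)$. (Indeed, if $m=\prod p^a$, then $d(m)/m^\epsilon=\prod(a+1)/p^{a\epsilon}$. Each factor is bounded in terms of $\epsilon$, and is at most $1$ once $p\geq2^{1/\epsilon}$.)

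\begin{lem}\label{powers}
We have $|\fM|/n!\leq n^{-1+o(1)}$.
\end{lem}

\begin{proof}
Put $s=\lceil n/5\rceil$. First we show that the order $m$ of any $\pi\in\fM$ is at most $n^5$. Let $\ell(\omega)$ be the length of the cycle of $\pi$ through $\omega$. Let $p$ be a prime factor of $m$, and let $p^a$ be its highest power dividing $m$. Then $\pi^{m/p}$ moves at least $s$ points $\omega$, and $p^a$ divides $\ell(\omega)$ for each of them. Hence $m^s$ divides $\prod_\omega\ell(\omega)$, which is at most $n^n$, and so $m\leq n^5$.

Now let $\pi\in S_n$ be random. Reveal its cycles one at a time, always taking the cycle through the least point not yet seen. When $k$ points remain, $\pi$ acts on them as a uniformly random permutation, so the length of the next cycle is uniform on $\{1,\dots,k\}$. Stop as soon as fewer than $s$ points remain. Let $r$ be the number of remaining points, and let $L$ be the least common multiple of the lengths revealed. A step from any $k\geq s$ leads to each of the values $0,\dots,s-1$ with the same probability. Therefore $r$ is uniform on $\{0,\dots,s-1\}$.

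The power $\pi^L$ moves at most $r<s$ points. So if $\pi\in\fM$, then $\pi^L=1$. This means that every remaining cycle has length dividing $L$, and that $L$ is the order of $\pi$, whence $L\leq n^5$. Condition on the revealed cycles, and suppose that $L\leq n^5$ and $r\geq1$. Then the length of the next cycle divides $L$ with probability at most $D/r$, where $D=\max_{j\leq n^5}d(j)=n^{o(1)}$. Allowing for the case $r=0$, we conclude that
\[
  \frac{|\fM|}{n!}\leq\frac1s\Bigl(1+\sum_{r=1}^{s-1}\frac Dr\Bigr)=n^{-1+o(1)}.\qedhere
\]
\end{proof}

\section{Two permutations}

Throughout this section $n\geq30$.

\begin{proof}[Proof of Theorem~\ref{thm-P}]
By a \emph{graph} we mean a subset $\Gamma$ of $\Omega\times\Omega$, and we write $\Aut(\Gamma)$ for its setwise stabilizer in $S_n$. Fix $\pi\notin\fM\cup\fN$. Let $\mathcal{G}_\pi$ be the set of $\pi$-invariant graphs $\Gamma$ for which $\Aut(\Gamma)$ is proper primitive. A $\pi$-invariant graph is a union of orbits of $\langle\pi\rangle$, and $\pi\notin\fN$, so $|\mathcal{G}_\pi|\leq4^n$.

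Let $H$ be any proper primitive group containing $\pi$. Since $\pi\notin\fM$, Lemma~\ref{bochert}(b) shows that $H$ has more than one orbit on ordered pairs of distinct points. Let $\Gamma$ be one of these orbits. Then $\Aut(\Gamma)$ is primitive, because it contains $H$. It does not contain $A_n$, because it is not $2$-transitive. Hence $H\leq\Aut(\Gamma)$ with $\Gamma\in\mathcal{G}_\pi$.

By Lemma~\ref{bochert}(a), the probability that a random $\sigma$ lies in some proper primitive group containing $\pi$ is therefore at most
\[
  \sum_{\Gamma\in\mathcal{G}_\pi}\frac{|\Aut(\Gamma)|}{n!}\leq\frac{4^n}{\lceil n/2\rceil!}.
\]
The same bound applies with $\pi$ and $\sigma$ interchanged. The only pairs left are those with both entries in $\fM\cup\fN$, so Lemmas~\ref{orbits} and~\ref{powers} give
\[
  P_2(n)\leq\Bigl(\frac{|\fM|+|\fN|}{n!}\Bigr)^2+\frac{2\cdot4^n}{\lceil n/2\rceil!}\leq n^{-2+o(1)}.\qedhere
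\]
\end{proof}

It remains to carry out the standard reduction, which is due to Dixon \cite{Di1}.

\begin{proof}[Proof of Theorems~\ref{thm-S} and~\ref{thm-A}]
Both $S_n$ and $A_n$ are $2$-transitive. So in either group, by inclusion--exclusion, the probability that $\pi$ and $\sigma$ have a common fixed point lies between
\[
  \frac1n-\binom n2\frac1{n^2(n-1)^2}\qquad\text{and}\qquad\frac1n.
\]
Such pairs do not generate a group containing $A_n$. It suffices to show that all other pairs with $\langle\pi,\sigma\rangle\not\geq A_n$ have total probability at most $n^{-2+o(1)}$. We may work in $S_n$, since passing to $A_n$ multiplies this probability by at most $4$.

If $S_n$ acts transitively on a set of $N$ objects, then $\pi$ and $\sigma$ fix a common object with probability at most $N\cdot N^{-2}=1/N$. We use this in the first two of the following three cases.

\emph{Case 1: $\langle\pi,\sigma\rangle$ is intransitive and has no fixed point.} Then it preserves a set of size $k$ with $2\leq k\leq n/2$. This has probability at most
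\[
  \sum_{2\leq k\leq n/2}\binom nk^{-1}\leq\binom n2^{-1}+n\binom n3^{-1}=\O(n^{-2}).
\]

\emph{Case 2: $\langle\pi,\sigma\rangle$ is transitive and imprimitive.} Then it preserves a partition into $b$ blocks of size $a$, where $ab=n$ and $a,b\geq2$. For given $a$ and $b$ the number of such partitions is
\[
  \prod_{j=2}^b\binom{ja-1}{a-1}\geq2^{(a-1)(b-1)}\geq2^{n/4}.
\]
So this case has probability at most $n2^{-n/4}$.

\emph{Case 3: $\langle\pi,\sigma\rangle$ is proper primitive.} By Theorem~\ref{thm-P}, this has probability at most $n^{-2+o(1)}$.
\end{proof}

\end{document}
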